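# An infinite cascade of thresholds in high-dimensional negative-weight percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations in dimensions $d=2$ to $7$ led Melchert, Apolo and Hartmann to propose that negative-weight percolation (NWP) has mean-field power-law behavior from an upper critical dimension $d_u=6$ onwards. We analyze the same model rigorously for large $d$, uniformly in the system size. We find explicit numbers $c_1>c_2>\cdots$, decreasing to $\kappa\approx84.7$, such that at disorder $\rho=cd^{-4}$ with $c_W<c<c_{W-1}$ the energy per site gained from long loops is $d^{-3-W+o(1)}$. The density of long loops has the same exponent to within one. Since $W$ diverges like $(c/\kappa-1)^{-1/2}$, the high-dimensional limit has an essential singularity. Mean-field scaling with constants polynomial in $d$ therefore fails, for $\beta=2$ and for every other finite $\beta$. Exponents at fixed $d$ are not determined.

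## I. INTRODUCTION

Polymers, flux lines and domain walls in quenched disorder are often modeled by optimal paths on a lattice. In NWP, introduced by Melchert and Hartmann [1], edges carry random weights of both signs, and one seeks a set of disjoint loops of minimum total weight. Simulations show that system-spanning loops appear when a disorder parameter $\rho$ passes a value $\rho_c$.

Melchert, Apolo and Hartmann [2] studied this transition for $d=2,\dots,7$. In $d=6$ they measured a fractal dimension $d_f=2.00(1)$ and an order-parameter exponent $\beta=1.92(6)$, and they inferred $d_u=6$. Simulations and a cavity calculation on random regular graphs supported $\beta=2$ [3], and a study of small loops agreed with this picture [4]. The evidence is numerical or heuristic, and the lattices in [2] had side at most $8$ for $d\ge6$.

A related problem suggests caution. For long paths of small average weight on the complete graph, Aldous predicted a power law [5]. Ding and Goswami proved an essential singularity instead [6], and Aïdékon and Hu found its constant [7]; see also [8]. The mechanism is that of a branching random walk with a barrier [9,10]. We borrow two ideas from these works: confining the partial sums of a path to a strip, and joining light segments by short connectors.

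On the lattice there is a further effect, because short loops compete with long ones for the most negative edges. An edge of weight below $-3$ can close into a plaquette, so it is worth at most $3$ to a passing line. This screening sets the scale $\rho\sim d^{-4}$. It also makes the strip discrete, which produces the cascade.

Section II defines the model and the moves used to compare configurations. Section III states and proves the results, and Section IV summarizes them and their limits.

## II. MODEL AND METHOD

### A. Model

We use the periodic hypercubic lattice with side $L\ge d$, $N=L^d$ sites and coordination number $z=2d$. The disorder is that of [2]. Independently, each edge is *Gaussian* with probability $\rho$, with weight $\omega_e=-X_e$ and $X_e$ standard normal. Otherwise it is a *unit* edge of weight $1$.

A configuration is a set of site-disjoint self-avoiding loops. A ground state is a configuration of minimum weight $\mathcal E$. Ground states may be degenerate, and our results hold for any choice among them.

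A loop is *long* if it has more than $\sqrt d$ edges, and *short* otherwise. Let $\mathcal E_{\rm short}$ be the minimum weight of a configuration of short loops. We study the disorder averages

$$
b=\frac{\langle\mathcal E_{\rm short}-\mathcal E\rangle}{N},\qquad
\theta=\frac{\langle\text{number of ground-state sites on long loops}\rangle}{N}.
$$

The order parameter $P_\infty$ of [2], the mean fraction of sites on the largest loop, satisfies $P_\infty\le\theta+\sqrt d/N$.

Throughout, $c>0$ and an integer $W\ge1$ are fixed, $\rho\le cd^{-4}$, and $d$ is large. Constants $C$ depend only on $c$ and $W$. A quantity is *negligible* if its absolute value is bounded by a function of the disorder with mean $O(Nd^{-W-4})$.

### B. Rare structures

**Lemma 1.** Fix $u\ge0$ and an even $\ell_0\ge4$. Consider closed walks from a given site, of length $\ell_0\le\ell\le\sqrt d$, with $g\ge(\ell-u)/4$ distinct edges marked. The sum of $\ell\rho^g$ over all of them is $O(d^{u-\ell_0/2})$.

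*Proof.* Since $\ell<L$, the steps can be matched in opposite pairs, so there are at most $(z\ell)^{\ell/2}$ walks. There are at most $2^\ell$ markings, and $\rho^g\le C^\ell d^{u-\ell}$. The resulting terms $\ell d^u(C\ell/d)^{\ell/2}$ decrease geometrically. ∎

A loop with $\ell$ edges, $g$ of them Gaussian, is *dense* if $\ell<4g$. It is *tight* if it is dense and $\ell\le K:=2W+8$. By Lemma 1, the expected number of tight loops through a site is $O(d^{-2})$. The short dense loops that are not tight have negligible total length and negligible total absolute weight.

Join two Gaussian edges if their distance is at most $2$, and call the components *clusters*. A site is *crowded* if there are $m'$ disjoint tight loops, each containing one of its neighbors. A cluster is *good* if it has at most $m$ edges, all with $|\omega_e|\le\log d$, and contains no crowded site. Edges of other clusters are *bad*.

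Each edge has $O(d^3)$ edges within distance $2$, so it lies in a cluster of more than $m$ edges with probability at most $(C/d)^m$. A site is crowded with probability at most $(C/d)^{m'}$. Choosing the constant $m$, and then $m'$, large enough makes the probability that an edge is bad at most $d^{-2W-10}$. By Cauchy–Schwarz, $\sum_{e\text{ bad}}(1+|\omega_e|)$ is negligible.

### C. Ribbons and hexagons

On a loop, a *piece* is a maximal run of Gaussian edges, and a *link* is a maximal run of unit edges. A piece is good if its cluster is good. Given a piece $P$ with $j$ edges and a unit vector $s$, its *ribbon* consists of $P$, the translate $P+s$, and the two edges joining their ends. Call $s$ *free* if the cluster of $P$ has a constant coordinate along $s$.

**Lemma 2.** Ribbons in free directions over disjoint good pieces are disjoint loops, each of weight $\omega(P)+j+2$. Given any family of disjoint tight loops, every good piece has at least $d$ free directions for which $P+s$ avoids the family.

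*Proof.* A Gaussian edge touching $P+s$ would belong to the cluster of $P$, which is impossible for free $s$. So all added edges are unit edges. Translates from one cluster are disjoint because the directions are free. Translates from different clusters are disjoint because clusters are at distance at least $3$.

A good cluster varies in at most $3m$ coordinates, which leaves $2(d-3m)$ free directions. Fewer than $(m+1)m'$ loops of the family contain a neighbor of $P$, and each blocks at most $K$ directions. ∎

Suppose two single-edge pieces are joined by a link of length $1$, forming a path

$$x,\quad x+s_1,\quad x+s_1+s_2,\quad x+s_1+s_2+s_3$$

along three distinct axes. The *extra sites* $x+s_3$ and $x+s_1+s_3$ close this path into a *hexagon*. The hexagon is *available* if its extra sites lie on no tight loop of the configuration and are at distance at least $2$ from all other Gaussian edges. It then avoids the ribbons and available hexagons built on other pieces. Its weight is $2$ less than the combined weight of the two plaquettes it replaces.

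## III. RESULTS

### A. Thresholds and exponents

Let $\varphi=\mathbb P(X\ge3)$. Let $r_W$ be the Perron eigenvalue of the $W\times W$ matrix

$$
A_W(y,y')=\frac{\mathbf 1\{y'-y\ge-1\}}{(y'-y+3)!}.
$$

Put $r_0=0$, $c_0=\infty$ and

$$
c_W=\frac1{16\varphi\, r_W},\qquad
\kappa=\frac1{16\varphi\, r_\infty},\qquad
r_\infty=\min_{\lambda>0}\frac{e^\lambda-1-\lambda}{\lambda^3}.
$$

| $W$ | 1 | 2 | 3 | $\infty$ |
|---|---|---|---|---|
| $r_W$ | $1/6$ | $0.311$ | $0.392$ | $0.547$ |
| threshold | $277.8$ | $148.9$ | $118.0$ | $84.7$ |

**Theorem.** For all sufficiently large $d$ and all $L\ge d$:

(a) If $c<c_{W-1}$ and $\rho\le cd^{-4}$, then $b\le Cd^{-3-W}$ and $\theta\le Cd^{-2-W}\log d$.

(b) If $c>c_W$ and $\rho=cd^{-4}$, then both $b$ and $\theta$ are at least $d^{-3-W}(\log d)^{-C}$.

Thus the exponent of $b$ is constant between consecutive thresholds and jumps by one at each of them.

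The sequence $r_W$ is strictly increasing by Perron–Frobenius. To find its limit, let $\lambda_*\approx2.149$ attain the minimum above, and let $k$ be Poisson$(\lambda_*)$ conditioned on $k\ge2$. Then $k-3$ has mean zero and variance $v=2\lambda_*-3$. Conjugation by $\operatorname{diag}(\lambda_*^y)$ turns $A_W/r_\infty$ into the transition matrix of the walk with these increments, killed outside $\{1,\dots,W\}$.

Mogul'skii's theorem [11] states that a centered walk of variance $v$ stays in a centered interval of width $W$ for $n$ steps with log-probability asymptotic to $-\pi^2vn/(2W^2)$, when $W\to\infty$ and $n/W^2\to\infty$. Hence $c_W/\kappa-1\sim\pi^2v/(2W^2)$, and the Theorem gives the following.

**Corollary 1.** For $c\le\kappa$, $\theta$ is smaller than every power of $d$. Letting $d\to\infty$ and then $c\downarrow\kappa$,

$$
\frac{\log(1/\theta)}{\log d}\sim\frac{\pi\sqrt{v/2}}{\sqrt{c/\kappa-1}},\qquad \pi\sqrt{v/2}\approx2.53 .
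$$

Above a finite upper critical dimension one expects two estimates, with $L\to\infty$ taken first:

* **(M1)** For every fixed $A$ and all large $d$, $\theta\le d^{-A}$ whenever $\rho<\rho_c(d)$.
* **(M2)** For some constants $B,\beta$ and all large $d$, $P_\infty\ge d^{-B}(\rho/\rho_c-1)^\beta$ whenever $\rho_c<\rho\le2\rho_c$.

Estimate (M1) is a weak form of random-walk behavior. It holds if the fraction of sites on loops of length $\ell$ is at most a fixed power of $d$ times the $\ell$-step return probability of simple random walk. This is the behavior behind the Fisher exponent $1+d/2$ in [2]. Estimate (M2) is the proposed power law, allowing a polynomially small amplitude. High-dimensional bond percolation satisfies the analogous estimates with constants independent of $d$ [12].

**Corollary 2.** No sequence $\rho_c(d)>0$ satisfies both (M1) and (M2).

*Proof.* Part (b) and (M1) give $\limsup d^4\rho_c\le\kappa$. Choose $W>B$ and $0<\varepsilon<1$ with $(1+\varepsilon)\kappa<c_{W-1}$. At $\rho=(1+\varepsilon)\rho_c$, part (a) gives $P_\infty=o(d^{-B})$, contradicting (M2). ∎

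### B. Proof of the upper bounds

Put $V=W-1$. Since $c<c_V$, we can fix $\delta\in(0,1)$ such that $a:=16c\,\mathbb P(X\ge3-\delta)$ satisfies $ar_V<1$. Constants $t_0$ and $t>2t_0$ are chosen below. Let $n=\lceil2(W+4)\log d\rceil$ and $M=2t(n+1)$.

**(1) Screened weights.** Fix a ground state $\mathcal C$ and orient its loops. Non-tight loops made only of Gaussian edges have negligible total length and weight, so we ignore them. Every other non-tight loop is a cyclic sequence of *steps*, each consisting of a link and the following piece.

A piece with $j$ edges is *full* if $\omega(P)\le\delta-(j+2)$, and *weak* otherwise. A step with link length $k$ and piece length $j$ receives the integer weight $\iota=k-j-2$.

Cut each long loop with more than $M$ steps into *windows* of between $t$ and $2t$ steps. The *core* of a window omits its first and last $t_0$ steps. A window is *generic* if its pieces are full single edges and it uses no axis twice. If a generic window has a core link of length $1$, try the hexagon on the first such link. If it is available, use it and raise $\iota$ of that step by $2$. Finally, set $w=\iota+\delta$ for a step with a weak piece, and $w=\iota$ otherwise.

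Form $\mathcal C'$ from the tight loops of $\mathcal C$, the hexagons used, and ribbons over the remaining good full pieces of the non-tight loops. By Lemma 2 this can be done disjointly, and all loops of $\mathcal C'$ are short.

The weight of a removed loop is at least $\sum w$ plus the weight of its replacements, up to the absolute weight of its bad edges. Every loop satisfies $\sum w\ge\ell-4g$, which is nonnegative unless the loop is dense. Writing $S$ for the sum of $w$ over all steps of long loops, we obtain

$$
0\le\mathcal E_{\rm short}-\mathcal E\le\omega(\mathcal C')-\omega(\mathcal C)\le-S+\text{negligible}. \tag{1}
$$

**(2) Ladder points.** We treat two cases together: $(\eta,\epsilon)=(0,1)$ and $(\eta,\epsilon)=(\delta/M,0)$. On a long loop with more than $M$ steps, call the end of a piece a *ladder point* if all forward partial sums of $w-\eta$, continued periodically, are negative.

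If the total over the loop is negative, the partial sums tend to $-\infty$. The ladder point following a given one is then the last later position where the partial sum is maximal. The sum between the two is therefore at least its first term. That term is at least $-(m+2)$ if the piece is good, and at least $-3j$ in general.

A long loop with at most $M$ steps has $\sum(w-\eta)\ge\ell-4g-\delta$. Since $\ell>\sqrt d$, this is at least $-4$ times its number of bad edges. So if $J$ is the total number of steps on long loops and $Z$ the number of ladder points,

$$
S-\eta J\ge-(m+2)Z-\text{negligible}. \tag{2}
$$

We will prove

$$
\langle Z\rangle\le CNd^{-3-V-\epsilon}. \tag{3}
$$

For $\eta=0$, (1)–(3) give $b\le Cd^{-3-W}$. For $\eta=\delta/M$ they give $\langle J\rangle\le CMNd^{-2-W}$. The total length of the long loops is at most $S+(2m+2)J$ plus a negligible term, and $S$ is bounded above by (1). This gives the bound on $\theta$.

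**(3) Confinement.** From a ladder point, follow the rest of the current window and the next $n$ windows. This takes at most $M$ steps. The partial sums $I_h$ of $\iota$ are integers, so the ladder property gives $I_h\le-\epsilon$.

Let $T$ be the first $h\ge1$ with $I_h\le-V-\epsilon$; we call this a *descent*. If there is none, let $T$ be the last step. For $1\le h<T$, the sum $I_h$ lies in a set of $V$ consecutive integers. Also $\delta\cdot\#\{\text{weak pieces}\}<\delta-I_h$, so at most $V/\delta+1$ of these steps have weak pieces.

Number the piece ending at the ladder point $0$. We discard two kinds of ladder points:

* those for which one of the pieces $0,\dots,T$ is bad;
* those for which two of these pieces, with indices at least $t_0$ apart, end within distance $R=2K+m+2$ of each other.

Consider the second kind, with no bad piece. The path between the two ends has integer weight at most $V$. If it has $g$ Gaussian edges, its length is at most $4g+V$. Closing it gives a walk as in Lemma 1, with $u=V+R$ and $\ell_0=t_0$. Fix $t_0=2(V+R+W+4)$. Then both kinds together number at most $M+1$ times a negligible quantity, which is consistent with (3).

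Call a window after the current one *complete* if all its steps precede $T$. If a hexagon was tried in a complete window and was unavailable, there is an *obstruction*. This is another Gaussian edge within distance $1$ of an extra site, or a tight loop of $\mathcal C$ through an extra site.

Because a generic window repeats no axis, none of its own pieces is an obstruction. An obstruction lies within distance $K$ of the first edge of the hexagon, and that edge is at least $t_0$ steps from any piece outside the window. So for the ladder points that remain, obstructions share no edge with each other or with the pieces $0,\dots,T$.

**(4) First moment.** The *record* of a remaining ladder point lists:

* one Gaussian edge of piece $0$ at the starting site;
* for each of the $T$ steps, the length and displacement of the link, the piece, whether it is full, and whether $\iota$ was raised;
* the division into windows, and one obstruction for each complete window that has one.

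The *mass* of a record is $z^{-I_T}$ times the probability that its listed Gaussian edges are as described. These edges are distinct, so the mass factorizes. The initial edge contributes $z\rho$. Summed over shapes, the other factors are as follows.

* Links of length $k$ using $k$ distinct axes contribute at most $1/k!$, and all other links together contribute $o(1)$. Indeed, $\sum_{x\in\mathbb Z^d} z^{-|x|_1}=((z+1)/(z-1))^d\to e$, and the displacements along distinct axes already account for this limit. Non-geodesic links carry an extra factor $O(1/z)$.
* Full single edges contribute at most $z\rho\,\mathbb P(X\ge3-\delta)z^3\le a$. Weak single edges contribute at most $16c$.
* Longer pieces contribute at most $\sum_{j\ge2}(z\rho)^jz^{j+2}=O(d^{-2})$.
* Raising $\iota$ contributes $z^{-2}$. An obstruction contributes $O(d^{-2})$, by Lemma 1 and a count of nearby edges.

In particular, any stretch of at most $2t$ steps has bounded total mass.

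Now consider a complete window without weak pieces. The non-generic ones have mass $o(1)$, since for fixed link lengths only a fraction $O(1/d)$ of the shapes repeat an axis, and the sum over lengths is dominated by $\prod_i a/k_i!$. Generic ones with a core link of length $1$ have mass $O(d^{-2})$.

In the remaining windows each core step has $k\ge2$ and $\iota=k-3$, and the partial sums are confined to $V$ levels. The core is then counted by a power of $aA_V$. Summing over the window length $t'$ bounds the mass by

$$
C(2a)^{2t_0}\sum_{t'\ge t}(ar_V)^{t'-2t_0},
$$

with $C$ independent of $t$. Fix $t$ so that this is at most $1/4$. For large $d$, complete windows without weak pieces then have mass at most $1/2$. (If $V=0$, then $T=1$ and there are no complete windows.)

At most $V/\delta+1$ complete windows contain weak pieces, and at most $4t$ steps lie outside complete windows. Hence the records from a given site with $h$ complete windows have total mass at most $Cz\rho\,(h+1)^C2^{-h}$.

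A record with a descent has $z^{-I_T}\ge z^{V+\epsilon}$. The expected number of these per site is therefore at most $Cz\rho\,z^{-V-\epsilon}$. A record without a descent has $I_T\le0$ and $h\ge n-1$, so these contribute $O(n^C2^{-n})=O(d^{-W-4})$. Since $z\rho=O(d^{-3})$, this proves (3) and part (a). ∎

### C. Proof of the lower bounds

Now put $a=16c\varphi$, so that $ar_W>1$. We construct a sparse family of light paths, close them into loops, and insert these into an arbitrary configuration of short loops. Reset the parameters to

$$
t=\left\lceil\frac{\log(2z/a)}{\log(ar_W)}\right\rceil,\qquad G=\lceil\log^2d\rceil,\qquad M=G(t+1).
$$

Let $q$ be the integer with $M^3d^{3+W}\le2^q<2M^3d^{3+W}$. Thus $M=O(\log^3d)$ and $q=O(\log d)$.

**(1) Geometry.** Group the hyperplanes $x_d=\text{const}$ into $\lfloor L/3\rfloor$ triples of lower, middle and upper layers. In a lower layer, a *cell* is a set of sites with the same image under the map $x_i\mapsto2\lfloor x_i/2\rfloor$ for $i\le q$. Its *hub* is the site of the upper layer above that image. The total number $H$ of hubs is of order $N2^{-q}$.

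The *tail* of a lower-layer site goes up one layer, moves within the cell's coordinates to the point below the hub, and goes up to the hub. It has at most $q+2$ edges. The hubs of an upper layer form a box-shaped grid. Fix a self-avoiding *snake* in that layer which visits them all, with consecutive hubs at most two edges apart.

**(2) Chains.** Call a Gaussian edge *heavy* if $X_e\ge3$. A *chain* is a path in a lower layer that uses no axis twice. It consists of $M+1$ heavy edges separated by paths of lengths $k_1,\dots,k_M$, each using its axes in increasing order. The sequence $(k_i)$ is its *profile*.

We draw profiles from a law $Q$. Let $\psi$ be the Perron vector of $A_W$. Run the Markov chain on $\{1,\dots,W\}$ with transition probabilities $A_W(y,y')\psi(y')/(r_W\psi(y))$, recording the length $y'-y+3$ at each transition. After every $t$ transitions insert a length $2$, and stop after $G$ insertions. We consider only profiles in the support of $Q$. They satisfy

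$$
2\le k_i\le W+2,\qquad \sum_i(k_i-3)\le W-1-G. \tag{4}
$$

Put $\mu_k=z\rho\varphi\,z^k/k!=az^{k-3}/k!$. For a string of lengths $\zeta$, let $\mu(\zeta)=z\rho\varphi\prod_{k\in\zeta}\mu_k$. The expected number of chains with a given start and profile $\zeta$ is at most $\mu(\zeta)$. It equals $(1-o(1))\mu(\zeta)$ because $M^2=o(d)$.

For any string $\zeta$, possibly empty, and any position,

$$
\frac{Q(\zeta\text{ occurs at that position})}{\mu(\zeta)}\le Cd^{3+W}. \tag{5}
$$

To see this, suppose the positions cover $h$ transitions and $p$ insertions. The factors $\psi$ telescope, and the transitions lower the state by at most $W-1$ in total. The ratio is thus at most $Cz^3z^{W-1}(ar_W)^{-h}(2z/a)^p$. Since $h\ge(p-1)t$ and $(ar_W)^t\ge2z/a$, this gives (5).

**(3) Isolation.** A chain is *isolated* if:

* (i) no other Gaussian edge touches it or the tails of its two ends;
* (ii) no tight loop meets it or these tails;
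* (iii) no other Gaussian edge lies in the subcube spanned by the chain within distance $W+2$ of one of its heavy edges.

Given its heavy edges, a chain is isolated with probability $1-o(1)$. Conditions (i) and (iii) concern only $O(dM)$ and $M^C$ edges, respectively.

For (ii), consider a tight loop through a given site. Suppose it contains $i$ heavy edges of the chain and $j$ other Gaussian edges, and uses $\nu$ axes that the chain does not use. Its length is even, hence at most $4(i+j)-2$, and each of its axes is used at least twice. If $i=0$, this gives $j\ge1$ and $\nu\le2j$.

If $i\ge1$, then by (4) the loop uses at least $3i-2$ axes of the chain. Hence $2(3i-2)+2\nu\le4(i+j)-2$, that is, $\nu\le2j+1-i$. The case $j=0$ would force $i=1$ and length at most $2$, which is impossible. So again $j\ge1$ and $\nu\le2j$.

The expected number of such loops is at most $M^C\sum_{j\ge1}d^{2j}\rho^j=O(M^Cd^{-2})$. Summing over the $O(M)$ sites proves the claim.

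We also need the following fact: *the heavy edges shared by two isolated chains form a consecutive block in each.* Let $e,e'$ be successive shared edges along the first chain. Both chains are geodesics, so between $e$ and $e'$ they span the same subcube. If the first chain had a heavy edge between $e$ and $e'$, the one next to $e$ would violate (iii) for the second chain. The same argument applies with the chains exchanged.

**(4) Packing.** Two chains *conflict* if they share a site or have ends in a common cell. Give an isolated chain $\sigma$ with profile $\zeta$ the weight $f(\sigma)=Q(\zeta)/\mu(\zeta)$. If $N'$ is the number of lower-layer sites, then $\langle\sum f\rangle=(1-o(1))N'$.

Condition on the heavy edges of a chain $\sigma$, and sum $f(\sigma')$ over the conflicting chains $\sigma'$, with both chains isolated.

* Chains sharing no heavy edge with $\sigma$ contribute at most $C(M^2+2^q)$ in expectation, by independence and translation invariance.
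* For the others, there are $O(M^3)$ choices of the shared block, its position in $\sigma'$ and its orientation. Each further heavy edge, together with its connecting path of length $k$, contributes at most $\mu_k$. Summing over profiles leaves the ratio in (5), so the total is $O(M^3d^{3+W})$.

Hence $\Gamma=\sum f(\sigma)f(\sigma')$, summed over ordered conflicting pairs including $\sigma=\sigma'$, has mean at most $CN'2^q$.

The Motzkin–Straus inequality [13] says that a graph with nonnegative vertex weights $f$ has an independent set of size at least $(\sum f)^2/\Gamma$, where $\Gamma$ sums over ordered pairs that are adjacent or equal. By Cauchy–Schwarz, the maximum number $\alpha$ of mutually non-conflicting isolated chains satisfies

$$
\langle\alpha\rangle\ge\frac{\langle\sum f\rangle^2}{\langle\Gamma\rangle}\ge H/C.
$$

Take such a family and attach the tails. The two ends of a chain differ in more than $q$ coordinates, so they reach different hubs. Each snake therefore meets an even number of tails, all at distinct hubs. Join the first of these hubs to the second along the snake, the third to the fourth, and so on. The result is a configuration $\mathcal N$ with $O(MH)$ sites. By (4) and (i),

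$$
\omega(\mathcal N)\le-\alpha(G-W-2q)-\sum_{e}(X_e-3)+\sum_{e'\text{ on snakes}}|\omega_{e'}|, \tag{6}
$$

where $e$ runs over the heavy edges of the chosen chains. The last sum has mean $O(H)$.

**(5) Insertion.** Let $\mathcal C_0$ be any configuration of short loops. Keep its tight loops that avoid the snakes, delete all its other loops, and add $\mathcal N$. By (ii), the result is a configuration.

Write $\gamma(P)=\max\{0,-\omega(P)-j-2\}$. A loop that is not dense has weight at least $-\sum_P\gamma(P)$. For a good piece with $\gamma(P)>0$ on such a loop, we recover this amount by adding a ribbon, whenever one avoids $\mathcal N$ and the kept loops. The unrecovered losses are:

* Pieces meeting a chosen chain or its tails. By (i) these are single heavy edges of the chain. Each loses $X_e-3$, which is compensated in (6).
* Good pieces and tight loops meeting a snake. Their expected loss is $O(Hd^{-3}\log d+Hd^{-2})$.
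* Good pieces for which $\mathcal N$ blocks all $d$ directions supplied by Lemma 2. Each is adjacent to at least $d$ sites of $\mathcal N$, and a site is adjacent to at most $m$ good pieces. The loss is $O(MHd^{-1}\log d)$.
* Bad pieces, and short dense loops that are not tight. This loss is negligible, hence $o(H)$ in mean.

These bounds do not depend on $\mathcal C_0$. Since $G/q\to\infty$, there is a function $D$ of the disorder with $\langle D\rangle\ge H$ such that

$$
\mathcal E\le\omega(\mathcal C_0)-D\quad\text{for every configuration }\mathcal C_0\text{ of short loops}.
$$

Taking $\mathcal C_0$ optimal gives $b\ge H/N\ge d^{-3-W}(\log d)^{-C}$.

Taking $\mathcal C_0$ to be the short loops of a ground state shows that its long loops have total weight at most $-D$. Every edge that is not bad has weight at least $-\log d$. Therefore $\theta\ge H/(2N\log d)$, which completes part (b). ∎

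## IV. CONCLUSIONS

We have determined the high-dimensional behavior of NWP on the lattice and for the disorder studied in [2]. Plaquettes and hexagons screen the most negative edges. A long loop then behaves like a branching walk with integer increments $k-3$, where $k\ge2$. It first becomes profitable within a strip of $W$ levels at $\rho\approx c_Wd^{-4}$, and each additional level costs a factor $d$ in energy density. The thresholds accumulate at $\kappa d^{-4}$, where the density of long loops has an essential singularity.

This rules out the usual form of the proposal $d_u=6$, in which mean-field power laws hold throughout high dimensions with controlled constants. By Corollary 2, the same is true if $6$ is replaced by any other finite value.

The results are asymptotic in $d$ and give no numerical information for $d\le7$. They concern loops longer than $\sqrt d$, and we have not proved that spanning loops exist at fixed $d$ as $L\to\infty$. They also do not exclude a power law at fixed $d$ whose amplitude or range of validity is smaller than every power of $d$. Finally, the exponent of $b$ is exact, while the bounds on $\theta$ differ by a factor $d^{1+o(1)}$.
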